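# Finite Rogers Semilattices in the Ershov Hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

The Rogers semilattice of a family of sets classifies the effective listings of that family. Khutoretskii proved in 1971 that for a family of c.e. sets it has either one element or infinitely many, and Selivanov proved that in the second case it is not a lattice. Badaev and Lempp asked whether Khutoretskii's theorem holds for d.c.e. sets. We show that both theorems fail at every level $\alpha\ge 2$ of the Ershov hierarchy, finite or transfinite. At each such level, a finite lattice is a Rogers semilattice if and only if it is distributive. In particular, every nonzero finite cardinality occurs. We deduce this from a representation theorem, which also realizes the lattice of c.e. sets modulo finite sets. The proof adapts a device that Harrison-Trainor used for degree spectra of d.c.e. relations.

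## 1. Introduction

This paper determines the possible sizes of Rogers semilattices in the Ershov hierarchy.

Let $\mathcal A$ be a countable family of subsets of $\omega$. A *numbering* of $\mathcal A$ is a surjection $\pi\colon\omega\to\mathcal A$. We write $\pi\le\rho$ if $\pi=\rho\circ f$ for some computable $f$. The uniformly c.e. numberings of $\mathcal A$, taken up to mutual reducibility, form an upper semilattice, the *Rogers semilattice* of $\mathcal A$. Ershov asked how large it can be and whether it can be a lattice (see [Er77, BG00]). Both questions have classical answers.

**Theorem 1.1** (Khutoretskii [Kh71], Selivanov [Se76]). *If the Rogers semilattice of a family of c.e. sets has more than one element, then it is infinite and is not a lattice.*

Goncharov and Sorbi [GS97] introduced Rogers semilattices for other complexity classes, and proved the same conclusion for $\Sigma^0_n$ numberings with $n\ge2$. The Ershov hierarchy, which lies between the c.e. sets and the $\Sigma^0_2$ sets, has been more difficult. Khutoretskii's argument shows that a Rogers semilattice of c.e. sets cannot be partitioned into a principal ideal and a principal filter. This step already fails at the second level.

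**Theorem 1.2** (Badaev–Lempp [BL09]). *There is a family of d.c.e. sets whose Rogers semilattice is the disjoint union of a principal ideal and a principal filter.*

Badaev and Lempp left open whether Khutoretskii's theorem itself fails, that is, whether a family of d.c.e. sets can have a finite Rogers semilattice with more than one element. Later work gave evidence against such a family. Ng, Bazhenov, Kalmurzayev and Nurlanbek [NBKN25] proved the dichotomy for finite families at every finite level, and showed that the semilattice in Theorem 1.2 is infinite. Herbert, Jain, Lempp, Mustafa and Stephan [HJLMS19] showed that any Rogers semilattice occurring at a finite level also occurs at the next one. As far as we know, the question has remained open at every level above the first.

We answer it at all of these levels. Write $\mathcal R_\alpha(\mathcal A)$ for the Rogers semilattice of the uniformly $\alpha$-c.e. numberings of $\mathcal A$. The d.c.e. case is $\alpha=2$.

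**Theorem 1.3.** *Let $\alpha\ge2$ be a computable ordinal, with any fixed notation. A finite lattice is isomorphic to $\mathcal R_\alpha(\mathcal A)$ for some family $\mathcal A$ if and only if it is distributive. In particular, for every $n\ge1$ there is a family of d.c.e. sets whose Rogers semilattice has exactly $n$ elements.*

This comes from a more general construction. Let $E$ be a c.e. equivalence relation on $\omega$. Let $\mathcal L^*(E)$ be the lattice of c.e. unions of $E$-classes, where two such sets are identified if they differ by finitely many classes.

**Theorem 1.4.** *Let $\alpha\ge2$ be a computable ordinal, with any fixed notation, and let $E$ be a c.e. equivalence relation. There is a family $\mathcal A$ of $\alpha$-c.e. sets with $\mathcal R_\alpha(\mathcal A)\cong\mathcal L^*(E)$.*

Taking $E$ to be equality gives an infinite example.

**Corollary 1.5.** *For every $\alpha\ge2$, the lattice $\mathcal E^*$ of c.e. sets modulo finite sets is a Rogers semilattice at level $\alpha$.*

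The main idea comes from Harrison-Trainor's work on degree spectra of relations [HT18, §3.2]. He showed that a dichotomy for c.e. degrees does not extend to d.c.e. degrees. His construction moves an element into a relation and back out, and makes an opposing copy follow. The relation then looks as it did before. But the opponent has used up its freedom to change, while the builder still has an unused element with which to diagonalize.

We apply this to two indices which list the same set. By giving them different histories, we make each index of an opposing numbering commit to one of them before the two are separated. The main work is to do this for all opponents at once, including those which never respond.

Two further ingredients have earlier sources. Defeating an index at a number on which it has moved first is standard for numberings in the Ershov hierarchy; see [BT06, BL09, BMS12]. The construction in Section 4 is a simple relative of Lachlan's construction of initial segments of the c.e. many-one degrees [La72].

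Section 2 contains the definitions. We prove Theorem 1.4 in Section 3 and Theorem 1.3 in Section 4. Section 5 lists some questions.

## 2. Preliminaries

### 2.1. The Ershov Hierarchy

Fix a notation for a computable ordinal $\alpha\ge2$, and identify smaller ordinals with their notations below it.

**Definition 2.1.** A set $X$ is *$\alpha$-c.e.* if there are computable functions $g(z,s)\in\{0,1\}$ and $h(z,s)\le\alpha$ such that, for all $z$ and $s$:

1. $g(z,0)=0$ and $h(z,0)=\alpha$;
2. $h(z,s+1)\le h(z,s)$, with strict inequality if $g(z,s+1)\ne g(z,s)$;
3. $\lim_s g(z,s)=X(z)$.

We call $g$ the *approximation* and $h$ the *counter*. This class is also denoted $\Sigma^{-1}_\alpha$.

### 2.2. Numberings

A numbering $\pi$ is *$\alpha$-computable* if $\{\langle j,z\rangle:z\in\pi(j)\}$ is $\alpha$-c.e. The degrees of the $\alpha$-computable numberings of $\mathcal A$ under $\le$ form $\mathcal R_\alpha(\mathcal A)$. Joins are given by $(\pi\oplus\rho)(2j)=\pi(j)$ and $(\pi\oplus\rho)(2j+1)=\rho(j)$.

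There is an effective list $(\pi_e)_{e\in\omega}$ of all $\alpha$-computable numberings of all families, with uniformly computable approximations $\pi_{e,s}(j)$ and counters. To obtain it, run each pair of programs, always keeping the last values that have been verified to obey (1) and (2). The list includes an approximation which is identically $0$.

When $e$ is understood, we say that an index $j$ *shows* $z$ if $z\in\pi_{e,s}(j)$ for some $s$. This is a c.e. condition, and $j$ shows every member of $\pi_e(j)$.

Suppose that $\mu(u)$ is $\alpha$-c.e. uniformly in $u$, and $X$ is a nonempty c.e. set. We write $\mu{\restriction}X$ for $\mu\circ f$, where $f$ is a computable function with range $X$. Its degree does not depend on $f$. We have $\mu{\restriction}X\le\mu{\restriction}Y$ exactly when some partial computable function $\varphi$, defined on all of $X$, maps $X$ into $Y$ with $\mu(\varphi(u))=\mu(u)$.

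### 2.3. Opposing an Index

**Definition 2.2.** Fix $e$, $j$ and $z$. Let $o_s=1$ if $j$ has shown $z$ by stage $s$ but $z\notin\pi_{e,s}(j)$, and let $o_s=0$ otherwise. An approximation *opposes $(e,j)$ on $z$* during a range of stages if its value on $z$ at those stages is $o_s$.

**Lemma 2.3.** *Suppose that a computable approximation to $X(z)$ is $0$ up to some stage and then opposes $(e,j)$ on $z$. Suppose that it either does so forever, or at some later stage becomes $1$ permanently. Then it can be given a counter as in Definition 2.1, uniformly. If the opposition lasts forever and $j$ shows $z$, then $X(z)\ne\pi_e(j)(z)$.*

*Proof.* Let $\alpha>\beta_1>\beta_2>\cdots$ be the counter values at the successive changes of $\pi_{e,s}(j)(z)$. The $m$th change of $o_s$ occurs at the $(m+1)$st change of $\pi_{e,s}(j)(z)$, and we assign it the value $\beta_m$. If the opposition begins while $o_s=1$, we use the value most recently assigned. All these values are positive, since $\beta_m>\beta_{m+1}$. So $0$ remains available for the optional last change. Finally, once $j$ has shown $z$ we have $o_s=1-\pi_{e,s}(j)(z)$. ∎

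## 3. A Representation Theorem

In this section we prove Theorem 1.4. Fix $E$, with an increasing computable approximation by equivalence relations $E_s$. Call a set *closed* if it is a union of $E$-classes. For closed sets, write $A\subseteq^*B$ if $A\setminus B$ is a union of finitely many classes.

### 3.1. An Informal Description of the Construction

Suppose for now that $\alpha=2$ and $E$ is equality. For each $n$ we list one set twice, once by a *leader* $a_n$ and once by a *shadow*. Finitely often we retire the shadow, turning it into a different set, and create a new one. This ensures that the final shadow cannot be computed from $n$. We want every numbering of the family to be equivalent to one that consists of all the shadows together with a c.e. set of leaders.

The danger is an opposing index $j$ which agrees with both the leader and the shadow, and chooses between them only when they separate. We make it choose earlier. We put a marker $x$ into the leader and a marker $y$ into the shadow. Once $j$ shows one of them, we remove both.

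The two sets are now equal again, but their histories differ. Suppose that $j$ showed $y$. It must give $y$ up, and can never take it back, whereas the leader has never contained $y$. If $j$ later leaves the shadow for the leader, we put $y$ into the leader and defeat the opponent.

An opponent may never show either marker. Then the leader and the shadow differ forever, and the leader needs another shadow, one which contains $x$. So we separate $a_n$ from its shadows only for the opponents $e\le n$, and keep one shadow for each guess as to which of these opponents will stall. A shadow with a wrong guess lists a set that nothing else lists, and this is harmless. Each opponent is ignored by only finitely many leaders, and we handle those non-uniformly.

### 3.2. Basic Framework of the Construction

**Threads.** We build a computable set of *threads* and a set $\mu(u)$ for each thread $u$. The family $\mathcal A$ is the range of $\mu$. There are two kinds of threads.

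- For each $n$ there is a *leader* $a_n$, present from the start.
- A *shadow* is a triple $k=(n,F,s)$, where $F\subseteq\{0,\dots,n\}$ and $s$ is the stage at which $k$ is created. Its *type* is $(n,F)$. It *watches* $e$ if $e\le n$ and $e\notin F$.

In both cases we call $n$ the *block* of the thread $u$ and denote it by $n(u)$. Leaders do not watch any $e$. A shadow is *live* from its creation until it is *retired*. A retired shadow remains a thread, and the rules below continue to apply to it.

**Rounds and clocks.** Each $e$ goes through *rounds* $0,1,2,\dots$, starting in round $0$. It may be *stopped*, after which its current round never ends.

Each shadow $k$ has a nondecreasing *clock*, which does not change after $k$ is retired. Let $t(k)\in\omega\cup\{\infty\}$ be its limit. We call $k$ *true* if $t(k)=\infty$.

**Tests.** Let $\Theta$ be the set of all threads. For $n,t\in\omega$ and each shadow $k$, put
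$$C_n=\{u\in\Theta:n(u)\mathrel{E}n\},$$
$$P_{k,t}=\begin{cases}\Theta&\text{if }t<t(k),\\ \{k\}&\text{otherwise,}\end{cases}
\qquad
Q_{k,t}=\begin{cases}\Theta&\text{if }t<t(k),\\ \Theta\setminus\{k\}&\text{otherwise.}\end{cases}$$
These sets are uniformly c.e. For each name $S$ of one of them and each pair $(e,j)$, reserve a number $c(e,j,S)$, called a *test*.

**Markers.** For each $e$ and $r$, reserve a number $x_{e,r}$, and a number $y_{e,r,k}$ for each shadow $k$ that watches $e$. These are the *$e$-markers of round $r$*. All tests and markers are distinct, and are assigned computably in advance to all potential shadows.

Two rules govern $\mu(u)$ from the time $u$ is created.

**(Test)** Once $S$ has been introduced, $\mu(u)$ opposes $(e,j)$ on $c(e,j,S)$ until $u$ is enumerated into $S$. From then on, $c(e,j,S)\in\mu(u)$.

**(Mark)** While $e$ is in round $r$, the set $\mu(u)$ contains $y_{e,r,u}$ if $u$ watches $e$, and contains $x_{e,r}$ otherwise. This marker is removed when the round ends.

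The only other changes to $\mu(u)$ are those ordered in Step 1 below.

Finally, an index $j$ of $\pi_e$ *claims* a shadow $k$ if $k$ watches $e$, and $j$ has shown both $c(e,j,C_{n(k)})$ and $y_{e,r,k}$ for some $r$.

### 3.3. The Construction

*Construction.* At stage $0$ there are no shadows and all approximations are $0$. At stage $s>0$, carry out the following steps, considering only witnesses with codes at most $s$.

**Step 1.** For each $e\le s$ which has not been stopped, look for an instance of one of the following conditions. If there is one, act on the first one found and stop $e$.

- **(S1)** There are an index $j$, a shadow $k$, a number $t$ at least the current clock of $k$, and an $e$-marker $z$ of a round that has ended, such that:
  - $k$ is retired or watches $e$;
  - $z$ has never been in $\mu(k)$; and
  - $j$ has shown both $z$ and $c(e,j,P_{k,t})$.

  *Action.* Retire $k$ if it is live. From now on, $\mu(k)$ opposes $(e,j)$ on $z$.

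- **(S2)** There are an index $j$, a shadow $k$ watching $e$, a number $t$ at least the current clock of $k$, and a round $r$ of $e$ that has ended, such that $j$ has shown both $y_{e,r,k}$ and $c(e,j,Q_{k,t})$.

  *Action.* Retire $k$ if it is live. From now on, $\mu(u)$ opposes $(e,j)$ on $y_{e,r,k}$ for every present or future thread $u\ne k$.

**Step 2.** For each $e\le s$ which has not been stopped, let $r$ be its current round. Check whether both of the following hold.

- **(R1)** The index $r$ of $\pi_e$ has shown $x_{e,r}$ or has claimed some shadow.
- **(R2)** Every shadow which watches $e$ and was created before round $r$ began has been claimed by some index of $\pi_e$.

If so, end round $r$ and begin round $r+1$. Retire every live shadow whose type $(n,F)$ has $e\in F$.

**Step 3.** Retire each live shadow $k$ for which either $n(k)$ is not the least member of its $E_s$-class, or $\varphi_{i,s}(a_{n(k)})=k$ for some $i\le n(k)$.

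**Step 4.** For each $n\le s$ which is least in its $E_s$-class, and each $F\subseteq\{0,\dots,n\}$, create the shadow $(n,F,s)$ if there is no live shadow of type $(n,F)$.

**Step 5.** Set the clock of each live shadow $k$ to the minimum of $s$ and the current round numbers of all $e$ that $k$ watches. Update the sets $\mu(u)$ according to the rules.

*End construction.*

### 3.4. The Family

**Lemma 3.1.** *The sets $\mu(u)$ are uniformly $\alpha$-c.e.*

*Proof.* Lemma 2.3 applies to the tests. Under (Mark), a marker enters a set at most once and leaves at most once. Since $\alpha\ge2$, we can use the counter values $1$ and $0$ for these changes.

Each $e$ is stopped at most once. The opposition ordered at that time concerns an $e$-marker of a finished round, and only sets which have never contained that marker. So (Mark) never affects that marker in those sets, and Lemma 2.3 applies again. ∎

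**Lemma 3.2.** *Suppose that $\pi_e(j)=\mu(u)$. Then $j$ shows $c(e,j,S)$ if and only if $u\in S$.*

*Proof.* If $u\in S$, the test belongs to $\mu(u)$, so $j$ shows it. If $u\notin S$, then $\mu(u)$ opposes $(e,j)$ on the test forever. By Lemma 2.3, $j$ cannot show it. ∎

Let $F_n$ be the set of $e\le n$ which have only finitely many rounds.

**Lemma 3.3.** *Block $n$ has a true shadow if and only if $n$ is least in its $E$-class. In that case the true shadow is unique, has type $(n,F_n)$, and is not $\varphi_i(a_n)$ for any $i\le n$.*

*Proof.* Let $k$ be a true shadow of type $(n,F)$. It is never retired. By Step 3, $n$ is least in its class and $k\ne\varphi_i(a_n)$ for $i\le n$. By Step 2, each $e\in F$ has finitely many rounds. Since the clock of $k$ is unbounded, each $e$ watched by $k$ has infinitely many rounds. Thus $F=F_n$. Uniqueness follows because at most one shadow of each type is live at any time.

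Conversely, let $n$ be least in its class, and consider the shadows of type $(n,F_n)$. Step 1 retires a live shadow only when it stops some $e$ which that shadow watches. The $e$ watched by our shadows have infinitely many rounds, so this never happens. Step 2 retires only finitely many of them, and Step 3 at most $n+1$. So one of them is never retired, and its clock tends to infinity. ∎

**Lemma 3.4.** *For distinct threads $u$ and $v$, we have $\mu(u)=\mu(v)$ if and only if $n(u)\mathrel{E}n(v)$ and each of $u,v$ is a leader or a true shadow.*

*Proof.* Choose $(e,j)$ such that $j$ never shows anything. Then $c(e,j,S)\in\mu(w)$ if and only if $w\in S$, for every thread $w$. So threads with equal sets belong to the same sets $C_n$ and $P_{k,t}$. If $k$ is not true, then $P_{k,t(k)}=\{k\}$. This proves the forward direction.

Now suppose that $u$ and $v$ are as stated. They belong to the same sets $C_n$. They also belong to the same sets $P_{k,t}$ and $Q_{k,t}$: if $k$ is true then these sets are $\Theta$, and otherwise neither $u$ nor $v$ is $k$. By (Test), $\mu(u)$ and $\mu(v)$ agree on all tests.

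If $e$ has infinitely many rounds, then it is never stopped, and neither set contains an $e$-marker. Suppose that $e$ has a last round $r$. By Lemma 3.3, neither $u$ nor $v$ watches $e$, so (Mark) leaves exactly $x_{e,r}$ in both sets. An action stopping $e$ treats all threads alike except for one retired shadow, which is neither $u$ nor $v$. So the two sets agree on all markers. ∎

For a closed c.e. set $A$, let $\Theta_A$ consist of all the shadows and the leaders $a_n$ with $n\in A$. Put
$$\mu_A=\mu{\restriction}\Theta_A.$$
By Lemmas 3.3 and 3.4, the set of every leader is also the set of a shadow. Hence $\mu_A$ is an $\alpha$-computable numbering of all of $\mathcal A$.

**Lemma 3.5.** *For closed c.e. sets $A$ and $B$, we have $\mu_A\le\mu_B$ if and only if $A\subseteq^*B$.*

*Proof.* Suppose that $A\setminus B$ consists of the classes with least members $n_1,\dots,n_l$. Send each shadow to itself. Given $n\in A$, wait until either $n\in B$ or $n\mathrel{E}n_m$ for some $m\le l$. In the first case, send $a_n$ to itself. In the second, send it to the true shadow of block $n_m$. This uses only finitely much non-uniform information.

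Conversely, suppose that $\varphi_i$ maps $\Theta_A$ into $\Theta_B$ and preserves $\mu$, but $A\not\subseteq^*B$. Choose a class in $A\setminus B$ whose least member $n$ is at least $i$. By Lemma 3.4, the only thread in $\Theta_B$ with set $\mu(a_n)$ is the true shadow of block $n$. So this shadow is $\varphi_i(a_n)$, contrary to Lemma 3.3. ∎

### 3.5. There Are No Other Numberings

For the rest of this section, fix $e$ such that $\pi_e$ is a numbering of $\mathcal A$. We show that $\pi_e$ is equivalent to some $\mu_A$.

**Lemma 3.6.** *The number $e$ is never stopped, and it has infinitely many rounds.*

*Proof.* Suppose that $e$ is stopped, with witnesses $j$, $k$ and $t$. Then $k$ is retired with $t(k)\le t$. Choose $u$ with $\pi_e(j)=\mu(u)$.

In case (S1), Lemma 3.2 gives $u\in P_{k,t}=\{k\}$. In case (S2), it gives $u\in Q_{k,t}=\Theta\setminus\{k\}$. In either case, $\mu(u)$ opposes $(e,j)$ forever on a marker that $j$ has shown. This contradicts $\pi_e(j)=\mu(u)$.

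Now suppose that round $r$ never ends. If $u$ does not watch $e$, then $x_{e,r}\in\mu(u)$. If $u$ watches $e$, then $y_{e,r,u}\in\mu(u)$, so by Lemma 3.2 every $j$ with $\pi_e(j)=\mu(u)$ claims $u$. Since $\pi_e(r)\in\mathcal A$, condition (R1) eventually holds. Since $\pi_e$ is onto $\mathcal A$, and (R2) concerns only finitely many shadows, (R2) eventually holds too. So the round ends, a contradiction. ∎

It follows that neither (S1) nor (S2) can hold for $e$ at all large stages. It also follows that $e$-markers enter our sets only through (Mark).

Let $K_0$ be the set of shadows which are never retired and do not watch $e$. Every shadow of a type $(n,F)$ with $e\in F$ is eventually retired in Step 2. So each member of $K_0$ has block less than $e$. There is at most one of each type, and so **$K_0$ is finite**.

**Lemma 3.7.** *If $j$ claims $k$, then $\pi_e(j)=\mu(k)$.*

*Proof.* Say that $j$ shows $y_{e,r,k}$, and let $\pi_e(j)=\mu(u)$. By Lemma 3.2, $n(u)\mathrel{E}n(k)$.

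First suppose that $k$ is not true. If $u\ne k$, then $j$ shows $c(e,j,Q_{k,t(k)})$, so (S2) holds at all large stages. Hence $u=k$.

Now suppose that $k$ is true. If $u$ is a leader or a true shadow, Lemma 3.4 gives the result. Assume that $u$ is a shadow which is not true. If $u$ is never retired, then $n(u)$ and $n(k)$ are both least in the same class, so $n(u)=n(k)\ge e$. Then $u\notin K_0$, so $u$ watches $e$. Thus $u$ is either eventually retired or watches $e$.

The marker $y_{e,r,k}$ is never in $\mu(u)$, and $j$ shows $c(e,j,P_{u,t(u)})$. So (S1) holds at all large stages, with the shadow $u$ and the marker $y_{e,r,k}$. This is a contradiction. ∎

**Lemma 3.8.** *There is a computable function $f\colon\omega\to\Theta$ with $\pi_e=\mu\circ f$.*

*Proof.* Fix, non-uniformly, the finite set $K_0$ and the values $t(k)$ for $k\in K_0$. We can then compute $t(k)$ for every shadow $k$ which does not watch $e$: if $k\notin K_0$, we wait for it to be retired.

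When $t(k)$ is finite and known, we can decide whether $\pi_e(j)=\mu(k)$. Indeed, by Lemmas 3.2 and 3.4, $j$ shows exactly one of $c(e,j,P_{k,t(k)})$ and $c(e,j,Q_{k,t(k)})$, and it shows the first if and only if $\pi_e(j)=\mu(k)$.

Given $j$, wait for round $j$ of $e$ to end. If $j$ has claimed a shadow $k$ by then, put $f(j)=k$. This is correct by Lemma 3.7.

Otherwise, $j$ has shown $x_{e,j}$. Let $K$ be the finite set consisting of $K_0$ and all shadows which do not watch $e$ and were created by the stage at which round $j$ ended. For each $k\in K$ which is not true, decide whether $\pi_e(j)=\mu(k)$. If there is such a $k$, put $f(j)=k$. If there is none, find $n$ such that $j$ shows $c(e,j,C_n)$, and put $f(j)=a_n$. Such an $n$ exists by Lemma 3.2.

We must check this last case. Let $\pi_e(j)=\mu(u)$, so that $n(u)\mathrel{E}n$. If $u$ is a leader or a true shadow, then $\mu(u)=\mu(a_n)$, as required.

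Suppose instead that $u$ is a shadow which is not true. Then $u\notin K$. So either $u$ watches $e$, or $u$ was created after round $j$ ended and is eventually retired. In both cases, $x_{e,j}$ is never in $\mu(u)$. Since $j$ shows $x_{e,j}$ and $c(e,j,P_{u,t(u)})$, condition (S1) holds at all large stages. This is a contradiction. ∎

**Lemma 3.9.** *There is a closed c.e. set $A$ with $\pi_e\equiv\mu_A$.*

*Proof.* Take $f$ from Lemma 3.8, and let
$$A=\{n:\text{there are }j\text{ and }m\mathrel{E}n\text{ with }f(j)=a_m\}.$$
This set is closed and c.e. The range of $f$ is contained in $\Theta_A$, so $\pi_e\le\mu_A$.

For the other direction, given $u\in\Theta_A$ we compute $j$ with $\pi_e(j)=\mu(u)$. There are four cases, and we can tell effectively which one applies.

1. If $u=a_n$, search for $j$ and $m\mathrel{E}n$ with $f(j)=a_m$.
2. If $u$ is a shadow which watches $e$, search for $j$ which claims it. There is one by (R2) and Lemma 3.6, and it is correct by Lemma 3.7.
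3. If $u\in K_0$, use a fixed finite table.
4. Otherwise $u$ is a shadow which is eventually retired. By Lemma 3.4, it is the only thread with its set. Since $\pi_e=\mu\circ f$ is onto $\mathcal A$, we can find $j$ with $f(j)=u$. ∎

*Proof of Theorem 1.4.* By Lemma 3.5, sending $A$ to the degree of $\mu_A$ induces an order embedding of $\mathcal L^*(E)$ into $\mathcal R_\alpha(\mathcal A)$. Every $\alpha$-computable numbering of $\mathcal A$ is some $\pi_e$, so by Lemma 3.9 this embedding is onto. ∎

## 4. Finite Distributive Lattices

We now realize every finite distributive lattice as $\mathcal L^*(E)$.

**Proposition 4.1.** *For every finite distributive lattice $L$, there is a c.e. equivalence relation $E$ with $\mathcal L^*(E)\cong L$.*

*Proof.* If $L$ has one element, let $E$ have one class. Otherwise, by Birkhoff's theorem, $L$ is isomorphic to the lattice of downward closed subsets of a nonempty finite poset $D$.

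Divide the positive integers into consecutive intervals of size $|D|$, called *towers*. Divide each tower $T$ into one-element *cells* $T(p)$, for $p\in D$. We say that $T(p)$ has *color* $p$. The *dump* is initially $\{0\}$. At every stage, the classes of $E_s$ are the dump and the cells of the surviving towers.

*Construction.* At stage $s$, list the surviving towers in their original order. The tower $T$ in position $m\le s$ *requires attention* if there are $i\le m$, elements $p\le q$ of $D$, and a later surviving tower $T'$, such that $W_{i,s}$ meets $T'(q)$ but does not meet $T(p)$.

If some tower requires attention, act for the first one. Merge $T'(q)$ into $T(p)$, move the other cells of $T'$ into the dump, and delete $T'$ from the list.

*End construction.*

Classes are only ever merged, so $E=\bigcup_sE_s$ is a c.e. equivalence relation.

Suppose that the towers in positions below $m$ have finished acting. Then the tower in position $m$ is never deleted. It acts at most once more for each pair $(i,p)$ with $i\le m$. By induction, every position is eventually held by a *permanent* tower, which acts finitely often. A number can move only to an earlier tower or to the dump. Hence the $E$-classes are the final dump and the final cells of the permanent towers.

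For a downward closed set $I\subseteq D$, let $V_I$ be the set of numbers which at some stage lie in the dump or in a cell with color in $I$. This set is c.e. The color of a number can only decrease, so $V_I$ is the union of the dump and the final cells with color in $I$. Thus $V_I$ is closed. Since there are infinitely many permanent towers, $V_I\subseteq^*V_J$ if and only if $I\subseteq J$.

Now let $W_i$ be any closed c.e. set. Let $I$ be the set of $p$ such that, for some $q\ge p$, the set $W_i$ meets $T(q)$ for infinitely many permanent $T$. Then $I$ is downward closed.

If $p\notin I$, then $W_i$ contains only finitely many final cells of color $p$. If $p\in I$, and $T$ is the permanent tower in a position $m\ge i$, then $W_i$ meets $T(p)$. For otherwise $T$ would require attention at all large stages, and so would act infinitely often. Since $W_i$ is closed, it differs from $V_I$ by finitely many classes. So $I\mapsto V_I$ induces the required isomorphism. ∎

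The converse is the usual distributivity argument for numberings; see [Er77].

**Proposition 4.2.** *If $\mathcal R_\alpha(\mathcal A)$ is a lattice with a least element, then it is distributive.*

*Proof.* Let $\nu$ represent the least element, and suppose that $f$ reduces $\pi$ to $\rho_0\oplus\rho_1$. For $l\in\{0,1\}$, let $\sigma_l(j)=\pi(j)$ if $f(j)\equiv l\pmod 2$, and let $\sigma_l(j)=\nu(0)$ otherwise.

Then $\nu\oplus\sigma_l$ is an $\alpha$-computable numbering of $\mathcal A$ which reduces to both $\pi$ and $\rho_l$. Also, $\pi$ reduces to $(\nu\oplus\sigma_0)\oplus(\nu\oplus\sigma_1)$. Hence $\pi\le\rho_0\vee\rho_1$ implies $\pi\le(\pi\wedge\rho_0)\vee(\pi\wedge\rho_1)$, which gives distributivity. ∎

*Proof of Theorem 1.3.* A finite lattice has a least element, so necessity follows from Proposition 4.2. Sufficiency follows from Proposition 4.1 and Theorem 1.4. For the last assertion, take $\alpha=2$ and the chain with $n$ elements. ∎

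Together with Corollary 1.5, this shows that at every level $\alpha\ge2$ the cardinalities of nonempty Rogers semilattices are exactly $1,2,3,\dots,\aleph_0$.

## 5. Further Questions

Theorem 1.3 classifies the finite Rogers semilattices which have a least element, since these are lattices. Our construction always produces a least element, because (R2) forces every numbering to account for all the shadows.

**Question 5.1.** Can a finite Rogers semilattice of d.c.e. sets have more than one minimal element? In particular, can it consist of two minimal elements and their join?

We also do not know how far the representation theorem extends among infinite semilattices.

**Question 5.2.** Is every principal ideal of the c.e. many-one degrees isomorphic to the Rogers semilattice of a family of d.c.e. sets?

Finally, our family depends on $\alpha$, since it is built against the $\alpha$-computable numberings. A family of d.c.e. sets also has a Rogers semilattice at each higher level.

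**Question 5.3.** Which sequences $(|\mathcal R_n(\mathcal A)|)_{2\le n<\omega}$ arise from a single family $\mathcal A$ with a d.c.e. numbering?
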